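\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\newcommand{\TAG}{\mathsf{TAG}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\dCE}{\partial_{\mathrm{CE}}}

\begin{document}

\title[Where the conjecture of Kashuba and Mathieu fails]{Where the conjecture of Kashuba and Mathieu\\ about free Jordan algebras fails}
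\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashuba and Mathieu conjectured that the higher homology of the Tits--Allison--Gao Lie algebra of a free Jordan algebra has no trivial or adjoint $\sll$-components. Dotsenko and Hentzel disproved this by a computer calculation whenever there are at least two even generators. We determine, for every finitely generated free Jordan superalgebra, the exact homological degrees in which each of the two components occurs, and for two even generators we compute the whole homology. We also prove that for two or more generators of any parities infinitely many of the conjectured dimensions are negative, and that for three even generators the conjectured character is wrong already in degree~$13$.
\end{abstract}

\maketitle

\section{Introduction}

Jordan algebras are commutative algebras satisfying the identity
\[
(a^2b)a=a^2(ba).
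\]
The basic example is the space of self-adjoint elements of an associative algebra with involution, with the product $a\circ b=\frac12(ab+ba)$. By theorems of Shirshov and Cohn, the free Jordan algebra on two generators is of this form \cite{Jac}. On three generators this is no longer so \cite{Gle}, and even the dimensions of the homogeneous components are unknown.

Kashuba and Mathieu \cite{KM} approached these dimensions through the Lie algebra $\g(V)$ attached to the free Jordan algebra $\Jord(V)$ by the construction of Tits \cite{Tits}, in the form due to Allison and Gao \cite{AG}. They conjectured that the $\sll$-module $H_k(\g(V))$ has no trivial or adjoint component for $k>1$, and deduced a character formula for $\Jord(V)$. They proved the vanishing of both components for $k=2$, and of the trivial one for $k=3$. Shang \cite{Sha} extended the conjectures to superspaces $V$ of dimension $(m\mid n)$. Dotsenko and Hentzel \cite{DH} then found by computer that the character formula fails in degree $19$ for two even generators, and concluded that the homological conjecture is false whenever $m\ge2$. Their argument compares Euler characteristics, so it does not locate the offending homology. They left open all cases with $m\le1$ and $m+n\ge2$ \cite[Rem.~4.7]{DH}.

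In this note, we settle the homological conjecture for each $V$ and each $k$. Let $m+n\ge2$, and put $k_0=4$ if $(m\mid n)=(2\mid0)$ and $k_0=3$ otherwise. Our main result, Theorem~\ref{th:main}, says that for $k\ge2$
\begin{quote}
\emph{$H_k(\g(V))$ has an adjoint component if and only if $k\ge k_0$, and a trivial component if and only if $k>k_0$; whenever such a component occurs, its multiplicity is infinite.}
\end{quote}
The character formula is a weaker statement and needs a separate argument. We prove that for $m+n\ge2$ it predicts a \emph{negative} dimension in infinitely many degrees (Theorem~\ref{th:negative}), although its predictions are known to be effective up to degree $32$ \cite[Rem.~4.3]{DH}. Hence both conjectures hold exactly when $m+n\le1$.

Along the way, we obtain a closed formula for all of $H_\bullet(\g(V))$ for two even generators, which explains the number $19$. For three even generators, where the character formula was verified in \cite{DH} up to degree $12$, we show that it fails in degree $13$. We also sharpen a result of Lau and Mathieu \cite{LM}, who deduced from \cite{DH} that the Lie algebra of the free unital Jordan algebra on at least three generators is not of type $FP_\infty$: it is not of type $FP_3$, already for two generators. None of the proofs uses a computer.

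Our method is to express the homology through invariants of a large auxiliary general linear group. Stable invariant theory is used here much as in the theorems of Loday--Quillen--Tsygan and Loday--Procesi \cite{LP}, although our Lie algebras consist of $2\times2$ matrices throughout. The Koszul complex that appears is not new. Up to transposing partitions, it is the one that computes syzygies of Pfaffian ideals and of modules of covariants in the work of J\'ozefiak, Pragacz and Weyman \cite{JPW} and of Sam, Snowden and Weyman \cite{SSW}. We treat it by combining Howe duality with Kostant's theorem, a combination used for instance by Cheng and Kwon \cite{CK}.

The note has three further sections. Section~\ref{sec:conj} states the conjectures and the known results that we use. Section~\ref{sec:model} computes the homology of a matrix analogue of $\g(V)$. Section~\ref{sec:counter} treats two even generators, three even generators and odd generators in turn, deduces the main theorem, and then turns to the predicted dimensions.

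\section{The Tits--Allison--Gao construction and the conjectures}\label{sec:conj}

All our statements concern objects defined over $\mathbb{Q}$, so we may and do work over $\CC$. Free algebras are non-unital. The word \emph{degree}, unqualified, means degree in the generators. We write $L(p)$ for the simple $\sll$-module of dimension $p+1$, and $\Sch_\kappa$ for the Schur functor of a partition $\kappa$.

For a Jordan algebra $J$ with multiplication operators $L_a$, put $D_{a,b}=[L_a,L_b]$ and
\[
\mathcal{B}(J)=\Lambda^2(J)/(ab\wedge c+bc\wedge a+ca\wedge b),\qquad \TAG(J)=\sll\otimes J\oplus\mathcal{B}(J).
\]
This is a Lie algebra in which $a\wedge b$ acts through the derivation $D_{a,b}$, and
\[
[u\otimes a,u'\otimes b]=[u,u']\otimes ab+2\tr(uu')\,a\wedge b,
\]
the trace being that of $2\times2$ matrices. The sign rule extends the construction to superalgebras. For a finite-dimensional superspace $V$, we put $\g(V)=\TAG(\Jord(V))$. If $V'\subset V$, then $\g(V')$ is a retract of $\g(V)$, so $H_\bullet(\g(V'))$ is a direct summand of $H_\bullet(\g(V))$.

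\begin{conjecture}[\cite{KM,Sha}]\label{conj:hom}
For $k>1$, neither $L(0)$ nor $L(2)$ occurs in $H_k(\g(V))$.
\end{conjecture}

Let $\lambda$ be the multiplicative extension of $[M]\mapsto\sum_k(-1)^k[\Lambda^kM]$ to virtual modules. There are unique virtual characters $a(V)$, $b(V)$ without constant term such that the multiplicities of $L(0)$ and $L(2)$ in $\lambda(a(V)[L(2)]+b(V))$ are $1$ and $-[V]$; they are found recursively, degree by degree \cite[Lemma~1]{KM}. Passing to Euler characteristics, one sees that Conjecture~\ref{conj:hom} implies the next one.

\begin{conjecture}[\cite{KM,Sha}]\label{conj:char}
We have $[\Jord(V)]=a(V)$ and $[\mathcal{B}(\Jord(V))]=b(V)$.
\end{conjecture}

The following is proved in \cite{KM} for algebras. It carries over to superalgebras because the homology is an analytic functor of $V$ \cite[Sec.~3]{DH}.

\begin{proposition}\label{prop:known}
The module $H_2(\g(V))$ is a sum of copies of $L(4)$, and $H_3(\g(V))^{\sll}=0$.
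\end{proposition}

From now on, $U$ is an ordinary vector space with a basis $x_1,x_2,\ldots$, and $A$ is the free associative algebra on $U$. Let $w\mapsto w^*$ be the reversal of words, and let $A^\pm$ be its eigenspaces. Consider the Lie subalgebras
\[
\uu(U)=\sll\otimes A^+\oplus1\otimes A^-,\qquad \s(U)=\sll\otimes A^+\oplus1\otimes(A^-\cap[A,A])
\]
of $\mathfrak{gl}_2(A)$. The quotient $C=\uu(U)/\s(U)\cong A/(A^++[A,A])$ is abelian; we denote the projection onto it by $\tau$. The map $\Jord(U)\to A^+$ and the rule $a\wedge b\mapsto\frac14\otimes[a,b]$ define a homomorphism $\g(U)\to\s(U)$.

\begin{proposition}\label{prop:compare}
For $\dim U=3$, the map $\g(U)\to\s(U)$ is surjective, and it is bijective in degrees $0$ and $1$ with respect to $x_3$. In particular, $\g(U)\cong\s(U)$ for $\dim U=2$.
\end{proposition}

\begin{proof}
The same assertions about $\Jord(U)\to A^+$ are the theorems of Cohn, Shirshov and Macdonald \cite[Ch.~I]{Jac}. They pass to $\g(U)\to\TAG(A^+)$ by the definition of $\TAG$. Here $A^+$ is a free special Jordan algebra, so $\mathcal{B}(A^+)$ maps isomorphically onto its space of inner derivations \cite[Cor.~2]{KM}. That space is $[A^+,A^+]=A^-\cap[A,A]$ by \cite[Sec.~2]{KM}.
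\end{proof}

\section{Matrices, invariants and homology}\label{sec:model}

Call a matrix over a supercommutative algebra $S$ \emph{odd} if all its entries are odd. Adjoin to $S$ finitely many odd variables $q_\alpha$, with left derivatives $\partial_\alpha$. For odd skew-symmetric matrices $\Theta$ and $Y$ over $S$, put
\[
\Delta=\frac12\sum\Theta_{\alpha\beta}\partial_\alpha\partial_\beta,\qquad Q(Y)=\frac12\sum q_\alpha q_\beta Y_{\alpha\beta}.
\]

\begin{lemma}\label{lem:BV}
For odd skew-symmetric $Y_1,\ldots,Y_k$, we have
\begin{multline*}
\Delta\Bigl(\prod_pQ(Y_p)\Bigr)=\sum_{i<l}(-1)^{i+l-1}Q(Y_i\Theta Y_l-Y_l\Theta Y_i)\prod_{p\ne i,l}Q(Y_p)\\
+\frac12\sum_i(-1)^i\tr(Y_i\Theta)\prod_{p\ne i}Q(Y_p).
\end{multline*}
\end{lemma}

\begin{proof}
We have $\partial_\beta Q(Y)=\sum_\gamma q_\gamma Y_{\beta\gamma}$, whence $\Delta Q(Y)=-\frac12\tr(Y\Theta)$. For $k=2$, the terms in which both factors are differentiated add up to
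\[
-\sum\Theta_{\alpha\beta}\,\partial_\alpha Q(Y_1)\,\partial_\beta Q(Y_2)=\sum q_\gamma q_\delta(Y_1\Theta Y_2)_{\gamma\delta}.
\]
This is $Q(Y_1\Theta Y_2-Y_2\Theta Y_1)$, because $(Y_1\Theta Y_2)^T=Y_2\Theta Y_1$. The general case follows, as $\Delta$ is an odd operator of order two and the $Q(Y_p)$ are odd.
\end{proof}

Let $F=\CC^N$, and consider the exterior algebras
\[
\mathcal{K}=\Lambda(\Sym^2F)\otimes\Lambda(\CC^2\otimes F),\qquad\mathcal{E}=\Lambda(U\otimes\Lambda^2F^*)\otimes\mathcal{K}.
\]
The generators of $\mathcal{E}$ are the entries of skew-symmetric $N\times N$ matrices $X_i$, one for each $x_i$, the entries of a symmetric matrix $\theta$, and variables $q_{1a},q_{2a}$ with $1\le a\le N$. We take $\Theta=\epsilon\otimes\theta$, where $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
\[
\Delta=\sum_{a,b}\theta_{ab}\partial_{1a}\partial_{2b}
\]
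is a differential commuting with $SL_2\times GL(U)\times GL(F)$. We grade $\mathcal{E}$ by the degree in the $X_i$.

For a word $w=x_{i_1}\cdots x_{i_d}$ and $g=u\otimes w\in\mathfrak{gl}_2(A)$, put
\[
\widehat w=X_{i_1}\theta X_{i_2}\theta\cdots\theta X_{i_d},\qquad\widehat g=u\epsilon^{-1}\otimes\widehat w,
\]
and extend linearly. Then $\widehat{gh}=\widehat g\,\Theta\,\widehat h$. Reversing $2d-1$ odd factors, of which $d$ are skew-symmetric, gives $\widehat w^{\,T}=-\widehat{w^*}$. Since $u\epsilon^{-1}$ is symmetric for $u\in\sll$ and skew-symmetric for $u=1$, the matrix $\widehat g$ is skew-symmetric for $g\in\uu(U)$. We set $Q(g_1\wedge\cdots\wedge g_k)=Q(\widehat g_1)\cdots Q(\widehat g_k)$.

\begin{proposition}\label{prop:model}
In degrees $d\le N/2$, the map $Q$ is an $SL_2\times GL(U)$-equivariant quasi-isomorphism from the Chevalley--Eilenberg complex $(\Lambda(\s(U)),\dCE)$ to $(\mathcal{E}^{GL(F)},\Delta)$. Homological degree $k$ corresponds to degree $2k$ in the variables $q$.
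\end{proposition}

\begin{proof}
An invariant of degree $d$ involves $2d$ copies of $F^*$ and $2d$ copies of $F$. For $N\ge2d$, the fundamental theorems of invariant theory say that the complete contractions form a basis of $((F^*)^{\otimes2d}\otimes F^{\otimes2d})^{GL(F)}$. Take coinvariants for the permutations of the factors $X$, $\theta$, $q$ and of their indices. We find that, in these degrees, $\mathcal{E}^{GL(F)}$ is the free supercommutative algebra on the connected contractions, taken modulo their symmetries.

A connected contraction is a path or a cycle. The paths are the elements $\sum_{a,b}q_{ia}q_{lb}\widehat w_{ab}$, and their only symmetry is $(i,w,l)\mapsto(l,w^*,i)$. They thus span a copy of $\uu(U)$, embedded by $Q$. The cycles are the even elements $\tr(\widehat w\theta)$. They are unchanged by rotations of $w$ and change sign under reversal, so they span a copy of $C$. Hence
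\[
\mathcal{E}^{GL(F)}\cong\Lambda(\uu(U))\otimes\Sym(C)
\]
in degrees at most $N/2$. By Lemma~\ref{lem:BV}, the operator $\Delta$ becomes the sum of $\dCE$ and the $\Sym(C)$-linear derivation extending $-\tau$.

Write $\uu(U)=\s(U)\oplus C'$ as a graded vector space, and filter by the total number of factors from $C'$ and $C$. All brackets lie in $\s(U)$. So the associated graded complex is the tensor product of $(\Lambda(\s(U)),\dCE)$ and the Koszul complex of the isomorphism $C'\to C$, whose homology is $\CC$.
\end{proof}

Fix $j\ge0$ and a finite subset $I$ of $\mathbb{N}_j=\{1,2,3,\ldots\}\setminus\{2j+1\}$. Let $\sigma_1>\sigma_2>\cdots$ list the elements of $I$ together with the negatives of the elements of $\mathbb{N}_j\setminus I$. Define
\[
\kappa(j,I)=(\sigma_a+a+1)_{a\ge1},\qquad d(j,I)=j+\sum_{i\in I}i,\qquad k(j,I)=j+\#\{i\in I\colon i>2j+1\}.
\]
Then $\kappa(j,I)$ is a partition of $2d(j,I)$; for example, $\kappa(j,\varnothing)=(1^{2j})$. Given $k\ge j$, we also write
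\begin{equation}\label{eq:rt}
r=k-j,\qquad t=k+j,\qquad\mathbf{q}=q_{11}\cdots q_{1t}\,q_{21}\cdots q_{2r}.
\end{equation}

\begin{theorem}\label{th:homology}
The multiplicity space of $L(2j)$ in $H_k(\s(U))$ is the $GL(U)$-module
\[
\bigoplus_{I\colon k(j,I)=k}\Hom_{GL(F)}\bigl(\Sch_{\kappa(j,I)}F,\ \Lambda^{d(j,I)}(U\otimes\Lambda^2F)\bigr).
\]
In each summand, $\dim F$ may be any integer not less than the number of rows of $\kappa(j,I)$.
\end{theorem}

\begin{proof}
The operators
\[
\partial_{1a}\partial_{2b}+\partial_{1b}\partial_{2a},\qquad q_{1a}\partial_{1b}+q_{2a}\partial_{2b}-\delta_{ab},\qquad q_{1a}q_{2b}+q_{1b}q_{2a}
\]
on $\Lambda(\CC^2\otimes F)$ span a copy of $\mathfrak{sp}_{2N}$. Those of the first kind span the abelian nilradical $\mathfrak{n}$ of a parabolic subalgebra, and $(\mathcal{K},\Delta)$ is the cochain complex of $\mathfrak{n}$ with coefficients in $\Lambda(\CC^2\otimes F)$. Declare the roots $\varepsilon_a-\varepsilon_b$ with $a<b$ and all roots $-\varepsilon_a-\varepsilon_b$ positive, so that $\rho=(-1,\ldots,-N)$. By skew Howe duality \cite[Sec.~3.8]{Howe},
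\[
\Lambda(\CC^2\otimes F)=\bigoplus_{p=0}^NL(p)\otimes M_p,
\]
where $M_p$ is the simple $\mathfrak{sp}_{2N}$-module of highest weight $\omega_p=(0^p,(-1)^{N-p})$.

Kostant's theorem \cite[Th.~5.14]{Kos} describes $H^\bullet(\mathfrak{n},M_p)$ as follows. It has one simple $\mathfrak{gl}_N$-summand, of highest weight $w(\omega_p+\rho)-\rho$, for each signed permutation $w$ such that $w(\omega_p+\rho)$ is decreasing. Its highest vector is represented by a vector of weight $w\omega_p$ times the product of the duals of those root vectors of $\mathfrak{n}$ whose roots are negative on $w(\omega_p+\rho)$.

For $p=2j$, the entries of $-(\omega_p+\rho)$ are the first $N$ elements of $\mathbb{N}_j$. Therefore $w(\omega_p+\rho)=(\sigma_1,\ldots,\sigma_N)$ for an arbitrary subset $I$ of these elements. With $k=k(j,I)$, we have $w\omega_p=(1^r,0^{2j},(-1)^{N-t})$. So the highest vector for $\sll\times\mathfrak{gl}_N$ is
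\begin{equation}\label{eq:vI}
v_I=\mathbf{q}\prod_{a\le b,\ \sigma_a+\sigma_b>0}\theta_{ab},
\end{equation}
which has degree $2k$ in the variables $q$. Weights for the natural action of $GL(F)$ are larger by $(1^N)$, so $v_I$ generates $L(2j)\otimes\Sch_{\kappa(j,I)}F$. It remains to tensor with $\Lambda(U\otimes\Lambda^2F^*)$, take invariants, and apply Proposition~\ref{prop:model} with $N$ large. The last assertion is the usual stability of multiplicities in polynomial functors.
\end{proof}

\begin{corollary}\label{cor:ineq}
If the summand indexed by $I$ is nonzero in multidegree $(d_1,d_2,\ldots)$, and $s=|I|$, then
\[
\frac{s(s+3)}2-j\le\sum_i\min\Bigl(d_i,\binom s2\Bigr).
\]
\end{corollary}

\begin{proof}
Put $d=d(j,I)$. The first $s$ parts of $\kappa(j,I)$ add up to $d-j+s(s+3)/2$. In a monomial of $\Lambda^d(U\otimes\Lambda^2F)$, a factor $x_i\otimes f_a\wedge f_b$ contributes $2$ to the sum of the first $s$ coordinates of the weight if $a,b\le s$, and at most $1$ otherwise. For each $i$, there are at most $\min(d_i,\binom s2)$ factors of the first kind.
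\end{proof}

The explicit vectors \eqref{eq:vI} also let us detect homology classes. With the notation \eqref{eq:rt}, let $R$ be the exterior algebra on the entries of the $X_i$ and $\theta$, modulo the variables $\theta_{ab}=\theta_{ba}$ with $a>t$ and $b>r$.

\begin{corollary}\label{cor:detect}
Let $\mathbf{z}\in\Lambda^k(\s(U))$ be a cycle of degree $d\le N/2$ which is an $\sll$-highest vector of weight $2j$ and is not a boundary. Then the coefficient of $\mathbf{q}$ in $Q(\mathbf{z})$ is nonzero in $R$.
\end{corollary}

\begin{proof}
Let $\ell\colon\mathcal{E}\to R$ extract this coefficient. The monomial $\mathbf{q}$ can occur in $\partial_{1a}\partial_{2b}f$ only if $a>t$ and $b>r$, so $\ell\Delta=0$. For such $a,b$ we have $\sigma_a\le-2j-2$ and $\sigma_b\le2j$ whenever $k(j,I)=k$. Hence $\ell(v_I)\ne0$.

The class of $Q(\mathbf{z})$ is a nonzero sum of invariants in the spaces $\Lambda^d(U\otimes\Lambda^2F^*)\otimes\Sch_{\kappa(j,I)}F$. Among the $I$ that contribute, take the one with $\kappa(j,I)$ lexicographically largest. Modulo the image of $\Delta$, expand $Q(\mathbf{z})=\sum f_vv$ over weight cocycles $v\in\mathcal{K}$ representing bases of the contributing modules. The only $v$ of weight $\kappa(j,I)$ is $v_I$. We have $f_{v_I}\ne0$, since a nonzero equivariant map from a simple module is injective. Thus $f_{v_I}\ell(v_I)\ne0$, and this term cannot cancel, as all other terms have a different weight in $\theta$.
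\end{proof}

\begin{remark}
Two classical facts are visible in Theorem~\ref{th:homology} for $j=1$. The set $I=\{1,2\}$ gives $\Lambda^4U$ in $H_1$, matching Cohn's tetrads. For $\dim U=3$, the set $I=\{1,2,4\}$ gives $\Sch_{(3,3,2)}U$ in $H_2$, matching the multidegree of Glennie's identity \cite{Gle}.
\end{remark}

\section{Counterexamples to the conjectures}\label{sec:counter}

\subsection{Two even generators}

We first set up some partitions. Let $s\ge4$, and let $\gamma$ be a partition with at most $s-2$ rows. If $\pi$ has $s$ rows, all of length at least $s-2$, let $\pi[\gamma]$ consist of the rows of $\pi+\gamma$ followed by the rows of the conjugate partition $\gamma'$. Put
\[
\pi_0=((s+3)^s),\qquad\pi_1=((s+3)^{s-2},(s+2)^2).
\]
By \cite[I, (1.7)]{Mac}, the numbers $\gamma_a+s+2-a$ with $a\le s-2$ and $s+1+b-\gamma'_b$ with $b\ge1$ list each integer $\ge4$ once. Let $I$ consist of the former numbers together with $3,2$ if $j=0$, and with $2,1$ if $j=1$. Then
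\begin{equation}\label{eq:family}
\kappa(j,I)=\pi_j[\gamma],\qquad k(j,I)=s-j\qquad(j=0,1).
\end{equation}
Next, $\Lambda(\Lambda^2F)$ is the sum of the modules $\Sch_\mu F$ with $\mu=(b_1,b_2,\ldots\mid b_1+1,b_2+1,\ldots)$ in Frobenius notation \cite[I.5, Ex.~9]{Mac}. All partitions $((s-1)^s)[\gamma]$ are of this form. We shall often use that $\Sch_{\mu+\nu}F$ occurs in $\Sch_\mu F\otimes\Sch_\nu F$.

\begin{proposition}\label{prop:two}
Let $\dim U=2$, so that $H_\bullet(\g(U))$ is given by Theorem~\ref{th:homology}. Let $k\ge2$ and $j\in\{0,1\}$. The multiplicity of $L(2j)$ in $H_k(\g(U))$ is zero if $k+j\le4$, and infinite if $k+j\ge5$. The adjoint and the trivial components of lowest degree are
\[
L(2)\otimes\Sch_{(10,9)}U\subset H_4(\g(U)),\qquad L(0)\otimes\Sch_{(10,10)}U\subset H_5(\g(U)).
\]
\end{proposition}

\begin{proof}
For a nonzero summand, Corollary~\ref{cor:ineq} gives $s(5-s)\le2j\le2$. Since $k\ge2$, we have $s>0$, so $s\ge5$. As $s\le k+j$, the vanishing follows.

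The smallest values of $d(j,I)$ with $|I|\ge5$ are
\[
d(1,\{1,2,4,5,6\})=19,\qquad d(0,\{2,3,4,5,6\})=20,
\]
with partitions $(8,8,8,7,7)$ and $(8^5)$. Take $\dim F=5$. Then $U\otimes\Lambda^2F$ has dimension $20$, and its two highest exterior powers are $\Sch_{(10,9)}U\otimes\Sch_{(8,8,8,7,7)}F$ and $\Sch_{(10,10)}U\otimes\Sch_{(8^5)}F$. This proves the last assertion.

Now put $s=k+j\ge5$. By \eqref{eq:family}, it is enough to find infinitely many $\gamma$ such that $\Sch_{\pi_j[\gamma]}F$ occurs in $\Lambda(\Lambda^2F)^{\otimes2}$. For $s=5$ every $\gamma$ works, because
\[
\pi_0[\gamma]=(4^5)[\gamma]+(4^5),\qquad\pi_1[\gamma]=(4^5)[\gamma]+(4,4,4,3,3),
\]
and $(4,4,4,3,3)=(3,2,1\mid4,3,2)$.

For $s\ge6$, put $e=s-2$. We use the hook Schur functions of Berele and Regev \cite[Sec.~6]{BR} in variables $y_1,\ldots,y_s$ and $y'_1,\ldots,y'_e$. These are the images of the Schur functions under a ring homomorphism, and the nonzero ones are linearly independent. If $\kappa_s\ge e\ge\kappa_{s+1}$, the image of $\mathrm{s}_\kappa$ is
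\[
\Pi\cdot\mathrm{s}_{(\kappa_1-e,\ldots,\kappa_s-e)}(y)\,\mathrm{s}_{(\kappa_{s+1},\kappa_{s+2},\ldots)'}(y'),\qquad\Pi=\prod_{a,b}(y_a+y'_b)=\sum_{\xi\subset(e^s)}\mathrm{s}_\xi(y)\,\mathrm{s}_{\tilde\xi}(y'),
\]
where $\tilde\xi$ is the conjugate of the complement of $\xi$ in $(e^s)$. For $\nu=((s-1)^s)$ and $\mu=\nu[\alpha]$, we get the following equality of Littlewood--Richardson coefficients:
\begin{equation}\label{eq:LR}
c_{\mu,\nu}^{\pi_j[\gamma]}=\sum_{\xi\subset(e^s)}c_{\xi,\alpha}^{((3-j)^s)+(j^e)+\gamma}\,c_{\tilde\xi,\alpha}^{\gamma}.
\end{equation}
Choose a partition $\xi_0$ of $s(s-5)/2+j(s-1)$ inside the rectangle with $e$ rows and $s-5+j$ columns. This is possible because the area of the rectangle exceeds that number by $(s-4)(s-5)/2-j\ge0$. For $\xi=((3-j)^s)+\xi_0$ we have $|\tilde\xi|=|\xi_0|-je$. Thus the simple $GL_e$-modules $\Sch_{\xi_0}\CC^e\otimes\det^{-j}$ and $\Sch_{\tilde\xi}\CC^e$ have the same central character. They therefore share a weight $\varpi$, namely one whose coordinates differ by at most $1$. If $\alpha_e$ and all differences $\alpha_a-\alpha_{a+1}$ with $a<e$ are large enough, the Weyl character formula shows that the tensor product of either module with $\Sch_\alpha\CC^e$ contains $\Sch_{\alpha+\varpi}\CC^e$. So for $\gamma=\alpha+\varpi$ the term of \eqref{eq:LR} indexed by $\xi$ is positive.
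\end{proof}

\begin{remark}
Let $z$ record the degree. By Proposition~\ref{prop:two}, the multiplicities of $L(2)$ and $L(0)$ in $\lambda([\g(U)])$ are $-2z+2z^{19}+\cdots$ and $1-z^{20}+\cdots$. Hence $a(U)$ exceeds the true dimension by $2$ in degree $19$, and $b(U)$ exceeds it by $2\cdot2-1=3$ in degree $20$. These are exactly the two discrepancies found by computer in \cite[Rem.~4.5]{DH}.
\end{remark}

\subsection{Three even generators}

In this subsection, $\dim U=3$.

\begin{proposition}\label{prop:three}
If $j\in\{0,1\}$ and $k+j\ge4$, then $L(2j)$ has infinite multiplicity in the image of $H_k(\g(U))\to H_k(\s(U))$.
\end{proposition}

\begin{proof}
For $k+j\ge5$, use the classes of Proposition~\ref{prop:two}, which have degree $0$ in $x_3$. In the two remaining cases we use \eqref{eq:family} with $s=4$.

For $j=1$, we have $\pi_1[\gamma]=(3^4)[\gamma]+(3^4)+(1,1)$. This gives adjoint components of $H_3(\s(U))$ in the multidegrees $(6+|\gamma|,6,1)$. In these multidegrees, the complexes of $\g(U)$ and $\s(U)$ coincide by Proposition~\ref{prop:compare}.

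For $j=0$, take $\gamma=(c)$ with $c\ge1$. The skew diagram $\pi_0[\gamma]/((3^4)[\gamma]+(3^4))$ consists of a box and a separate column of three boxes. Its skew Schur functor thus contains $\Sch_{(2,1,1)}F=\Lambda^2(\Lambda^2F)$. This gives invariants in $H_4(\s(U))$ of multidegree $(6+c,6,2)$, which we must lift.

Let subscripts denote the degree in $x_3$, and let $\mathfrak{k}$ be the kernel of $\g=\g(U)\to\s=\s(U)$. Since $\mathfrak{k}_0=\mathfrak{k}_1=0$, the kernel of the surjection $\Lambda^\bullet(\g)_2\to\Lambda^\bullet(\s)_2$ is $\mathfrak{k}_2\otimes\Lambda^{\bullet-1}(\g_0)$. We obtain an exact sequence
\[
H_4(\g)_2\to H_4(\s)_2\to H_2(\g_0,\mathfrak{k}_2).
\]
Filtering $\mathfrak{k}_2$ by degree shows that, as an $\sll$-module, the last term is a subquotient of $H_2(\g_0)\otimes\mathfrak{k}_2$. This has no invariants, since the first factor is a sum of copies of $L(4)$ and the second involves only $L(0)$ and $L(2)$. Hence all invariants of $H_4(\s)_2$ lift.
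\end{proof}

\begin{proposition}\label{prop:13}
The component of $\Jord(x_1,x_2,x_3)$ of multidegree $(6,6,1)$ has dimension $6016$, whereas Conjecture~\ref{conj:char} predicts $6015$.
\end{proposition}

\begin{proof}
There are $12012$ words of this multidegree, and $20$ of them are palindromes. By Proposition~\ref{prop:compare}, the dimension is $(12012+20)/2=6016$.

Consider only multidegrees bounded componentwise by $(6,6,1)$. There Theorem~\ref{th:homology} applies to $\g(U)$. For $j\le1$, Corollary~\ref{cor:ineq} excludes $|I|=1,2,3$. The only pair with $|I|\ge4$ and $d(j,I)\le13$ is $j=1$, $I=\{1,2,4,5\}$, with $k=3$ and $\kappa=(7,7,6,6)$. For $\dim F=4$ we have
\[
\Lambda^6(\Lambda^2F)\otimes\Lambda^6(\Lambda^2F)\otimes\Lambda^2F=\Sch_{(7,7,6,6)}F.
\]
So, in our range, the multiplicities of $L(0)$ and $L(2)$ in $\lambda([\g(U)])$ are $1$ and $-[U]-z_1^6z_2^6z_3$, where $z_i$ records the degree in $x_i$. Subtracting $z_1^6z_2^6z_3$ from $[\Jord(U)]$ changes them to $1$ and $-[U]$. By the recursive definition of $a(U)$, the result of this subtraction is $a(U)$ in our range.
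\end{proof}

\subsection{The \texorpdfstring{$\Jord(x\mid y)$ and $\Jord(\varnothing\mid y_1,y_2)$}{(1|1) and (0|2)} cases}

We have no description of these two superalgebras, and we shall not need one. We push the cycles found above into them, and detect the images by cocycles pulled back from finite-dimensional quotients.

Fix $j\in\{0,1\}$ and $k$ with $k+j\ge4$, and keep the notation \eqref{eq:rt}; note that $r\ge2$. Let $R$ be a finitely generated exterior algebra with augmentation ideal $R_+$, and let $\eta$ be an odd symmetric $t\times t$ matrix over $R$. Let $\iota$ be the $t\times r$ matrix $\binom{1_r}{0}$. For a supercommutative $R$-algebra $S$, let $M(S)$ be the space of block matrices $Z$ over $S$ with odd diagonal blocks of sizes $t$ and $r$, and even off-diagonal blocks. Write
\[
Z=\begin{pmatrix}Z_1&Z_2\\Z_3&Z_4\end{pmatrix},\qquad Z^*=\begin{pmatrix}-Z_1^T&Z_3^T\\Z_2^T&Z_4^T\end{pmatrix},\qquad\vartheta=\begin{pmatrix}\eta&\iota\\\iota^T&0\end{pmatrix}.
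\]
The product $Z\vartheta Z'$ makes $M(S)$ an associative algebra, and block multiplication shows that $*$ is an involution. The map $Z\mapsto Z\vartheta$ is a homomorphism to even supermatrices. Hence the form
\[
\str(Z\vartheta)=\tr(Z_1\eta+Z_2\iota^T)-\tr(Z_3\iota)
\]
vanishes on commutators, and we have a Lie algebra
\[
\mathfrak{p}(S)=\sll\otimes M(S)^+\oplus1\otimes\{Z\in M(S)^-\colon\str(Z\vartheta)=0\}.
\]
For $g=u\otimes Z$, put $Y_g=u\epsilon^{-1}\otimes Z_1$, and extend linearly. For $g\in\mathfrak{p}(S)$, this is an odd skew-symmetric matrix of size $2t$.

\begin{lemma}\label{lem:cocycle}
Let $\omega(g_1,\ldots,g_k)\in S$ be the coefficient of $\mathbf{q}$ in $Q(Y_{g_1})\cdots Q(Y_{g_k})$. Then $\omega$ is a cocycle on $\mathfrak{p}(S)$.
\end{lemma}

\begin{proof}
Take $\Theta=\epsilon\otimes\eta$, and put $T_g=u\otimes Z_2\iota^T$. The first block of $Z\vartheta Z'$ is $Z_1\eta Z_1'+Z_2\iota^TZ_1'+Z_1\iota Z_3'$. On both summands of $\mathfrak{p}(S)$ we have $\epsilon u\epsilon^{-1}\otimes\iota Z_3=-T_g^T$. Therefore
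\[
Y_{[g,h]}=(Y_g\Theta Y_h-Y_h\Theta Y_g)+(T_gY_h+Y_hT_g^T)-(T_hY_g+Y_gT_h^T).
\]
The even derivation $\delta_g=\sum(T_g)_{\alpha\beta}q_\alpha\partial_\beta$ sends $Q(Y)$ to $Q(T_gY+YT_g^T)$. By Lemma~\ref{lem:BV}, the value of $\omega$ on $\dCE(g_1\wedge\cdots\wedge g_{k+1})$ is thus the coefficient of $\mathbf{q}$ in
\[
\Delta\Bigl(\prod_pQ(Y_{g_p})\Bigr)+\sum_i(-1)^{i-1}\Bigl(\frac12\tr(Y_{g_i}\Theta)+\delta_{g_i}\Bigr)\prod_{p\ne i}Q(Y_{g_p}).
\]
The first term contributes nothing, since $\mathbf{q}$ contains every $q_{1a}$ with $a\le t$. The derivation $\delta_g$ involves only $\partial_{1a},\partial_{2a}$ with $a\le r$, and the corresponding variables all occur in $\mathbf{q}$. So $\delta_g$ multiplies the coefficient of $\mathbf{q}$ by $\tr T_g$. Finally,
\[
\tfrac12\tr(Y_g\Theta)+\tr T_g=\tfrac12\tr(u)\tr(Z_1\eta+2Z_2\iota^T).
\]
This is zero for $u\in\sll$, and it equals $\str(Z\vartheta)=0$ on the second summand of $\mathfrak{p}(S)$.
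\end{proof}

For $j=0$ and $\eta=0$, this cocycle is a polarized Pfaffian on the Lie superalgebra $\mathfrak{spe}(2k)$. The same formula with $k=2$ gives Sergeev's well known central extension of $\mathfrak{spe}(4)$.

We now use the principle of even rules \cite[Sec.~1.7]{DM}: multilinear operations on the even parts of scalar extensions to $S$, if natural in $S$, come from unique multilinear operations on the underlying supermodules. Thus $M(S)=(S\otimes_RM)_{\bar0}$ for an associative superalgebra $M$ with involution, free of finite rank over $R$, and $\str(Z\vartheta)$ comes from a linear form on $M$ vanishing on supercommutators. Let $P=M^+$. This is a Jordan superalgebra over $R$. Put $\bar P=P/R_+P$.

\begin{lemma}\label{lem:generate}
We have $\bar P^2=\bar P$. The superalgebra $\bar P$ can be generated by one even and one odd element, and also by two odd elements.
\end{lemma}

\begin{proof}
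Modulo $R_+$ we have $\eta=0$. Split the indices into consecutive groups of sizes $r$, $2j$, $r$. List the groups of rows in the order $3,1,2$, and the groups of columns in the order $1,3,2$. Then $Z\vartheta Z'$ is the product of the first $2r$ columns of $Z$ and the first $2r$ rows of $Z'$. (The sign rule changes the sign of products of two odd elements; we undo this by rescaling the odd part by $\sqrt{-1}$.) The upper left corner of $\bar P$ is the periplectic Jordan superalgebra
\[
JP(r)=\Bigl\{(a,b,c):=\begin{pmatrix}a&b\\c&a^T\end{pmatrix}\colon b^T=b,\ c^T=-c\Bigr\}\subset\mathrm{End}(E),\qquad E=\CC^{r\mid r}.
\]
For $j=0$ we have $\bar P=JP(r)$. For $j=1$ we have
\[
\bar P=JP(r)\oplus E\oplus E\oplus\CC\zeta,
\]
where the copies of $E$ come from the last two columns. Here $p\circ v=\frac12pv$ for $p\in JP(r)$ and $v\in E$, the products of elements of $E\oplus E$ span $\CC\zeta$, and $\zeta$ annihilates $\bar P$. As $JP(r)$ contains the identity matrix, $\bar P^2=\bar P$.

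We first generate $JP(r)$. Let $e,h,f$ be the irreducible $\sll$-triple of $r\times r$ matrices with $h$ diagonal, $e$ superdiagonal and $f=e^T$. Put
\[
x=(h,0,0),\qquad y_1=(0,1,e-f),\qquad y_2=(0,e+f,e^2-f^2).
\]
Since $e^2-f^2-(e+f)(e-f)=h$, we have $y_1\circ y_2=\frac12x$. So it suffices to show that $x$ and $y_1$ generate $JP(r)$. The eigenvalues of $h$ are distinct, so the subalgebra they generate contains all the idempotents $(E_{ii},0,0)$ with at most one exception. These idempotents add up to $1$, so the subalgebra is stable under multiplication by each of them. It therefore contains the Peirce components of $y_1$, that is, $(0,E_{ii},0)$ and $(0,0,E_{i,i+1}-E_{i+1,i})$. Their products give $(E_{i,i+1},0,0)$ and $(E_{i+1,i},0,0)$, which together with one idempotent generate the even part. The even part acts irreducibly on the matrices $b$ and on the matrices $c$, so we obtain all of $JP(r)$.

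Now let $j=1$, and let $(p_1,p_2)$ be either generating pair. The pairs $(v_1,v_2)\in E^2$ with $v_i$ of the same parity as $p_i$ form a space of dimension $2r$. An even derivation $\delta\colon JP(r)\to E$ satisfies $\delta(p)=\delta(p\circ1)=\frac12\delta(p)+\frac12p\,\delta(1)$, so it is determined by $\delta(1)$. Hence the pairs $(\delta p_1,\delta p_2)$ form a subspace of dimension at most $r$. As $r\ge2$, we can choose $(v_1,v_2)$ and $(v_1',v_2')$ linearly independent modulo this subspace.

Let $P'$ be the subalgebra of $\bar P/\CC\zeta$ generated by the two elements $p_i+(v_i,v_i')$. It maps onto $JP(r)$. For $r\ge2$, the associative algebra generated by $JP(r)$ is $\mathrm{End}(E)$, since its even part already generates all block diagonal matrices. Therefore $P'\cap(E\oplus E)=E\otimes K$ for a subspace $K\subset\CC^2$. If $K\ne\CC^2$, a nonzero linear form vanishing on $K$ maps $P'$ onto the graph of a derivation $JP(r)\to E$, contrary to our choice. So $P'=\bar P/\CC\zeta$. Products of elements of $E\oplus E$ then give $\zeta$.
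\end{proof}

\begin{proposition}\label{prop:super}
Let $V$ have dimension $(1\mid1)$ or $(0\mid2)$. If $j\in\{0,1\}$ and $k+j\ge4$, then $L(2j)$ has infinite multiplicity in $H_k(\g(V))$.
\end{proposition}

\begin{proof}
Let $\dim U=3$. By Proposition~\ref{prop:three}, there is a homogeneous cycle $\mathbf{z}\in\Lambda^k(\g(U))$ which is a highest vector of weight $2j$ and has nonzero image in $H_k(\s(U))$. Take $N$ and $R$ as in Corollary~\ref{cor:detect}, and put
\[
\eta=(\theta_{ab})_{a,b\le t},\qquad\xi=(\theta_{ab})_{a>t,\ b\le r},\qquad B=\begin{pmatrix}1_t&0\\0&\xi\end{pmatrix}.
\]
Over $R$ we have $B\vartheta B^T=\theta$. So $\chi(w)=B^T\widehat wB$ defines a homomorphism $A\to M(R)$. The elements $\chi(x_i)$ are fixed by $*$, so $\chi$ induces a map $\s(U)\to\mathfrak{p}(R)$. The first block of $\chi(w)$ is the upper left $t\times t$ corner of $\widehat w$. Consequently $\omega(\chi(\mathbf{z}))$ is the coefficient of $\mathbf{q}$ in $Q(\mathbf{z})$, and it is nonzero by Corollary~\ref{cor:detect}.

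Lift the generators given by Lemma~\ref{lem:generate} to $P$. This defines a homomorphism $\psi\colon R\otimes\Jord(V)\to P$. Fix any $d$. Since $\bar P^2=\bar P$, the restriction of $\psi$ to $R\otimes\Jord(V)_{\ge d}$ is surjective modulo the nilpotent ideal $R_+$, and hence surjective. Choose even preimages there of the elements $\chi(x_i)$. They define a homomorphism
\[
\phi\colon R\otimes\Jord(U)\to R\otimes\Jord(V)\qquad\text{with}\qquad\psi\phi=\chi.
\]
Then $\phi(\mathbf{z})$ is a cycle in $R\otimes\Lambda^k(\g(V))$. It is annihilated by the raising operator, has weight $2j$, and all its components have degree at least $d$.

The map $\psi$ induces homomorphisms $(S\otimes\g(V))_{\bar0}\to\mathfrak{p}(S)$, natural in $S$. By Lemma~\ref{lem:cocycle} and the even rules, $\omega$ pulls back to a map $R\otimes\Lambda^k(\g(V))\to R$ vanishing on boundaries. Its value on $\phi(\mathbf{z})$ is $\omega(\chi(\mathbf{z}))\ne0$. So the class of $\phi(\mathbf{z})$ in $R\otimes H_k(\g(V))$ is nonzero. Expanding it in a basis of $R$, we find a copy of $L(2j)$ in $H_k(\g(V))$ in some degree at least $d$. As $d$ was arbitrary, the multiplicity is infinite.
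\end{proof}

\subsection{Any number of generators}

We can now assemble our main result.

\begin{theorem}\label{th:main}
Let $V$ have dimension $(m\mid n)$ with $m+n\ge2$. Put $k_0=4$ if $(m\mid n)=(2\mid0)$, and $k_0=3$ otherwise. Let $k\ge2$.
\begin{enumerate}
\item The multiplicity of the adjoint module in $H_k(\TAG(\Jord(V)))$ is zero for $k<k_0$ and infinite for $k\ge k_0$.
\item The multiplicity of the trivial module is zero for $k\le k_0$ and infinite for $k>k_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $(2\mid0)$ is Proposition~\ref{prop:two}. Any other $V$ contains a subspace of dimension $(3\mid0)$, $(1\mid1)$ or $(0\mid2)$. The infinite multiplicities thus follow from Propositions~\ref{prop:three} and~\ref{prop:super} by retraction. The vanishing is Proposition~\ref{prop:known}.
\end{proof}

The Tits--Allison--Gao algebra of the free \emph{unital} Jordan algebra on $U$ is $\sll\ltimes\g(U)$. Lau and Mathieu \cite{LM} proved that it is finitely presented, and hence of type $FP_2$. This cannot be improved.

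\begin{corollary}
For $\dim U\ge2$, the Lie algebra $\sll\ltimes\g(U)$ is not of type $FP_3$.
\end{corollary}

\begin{proof}
For $i\ge6$ we have $k(2,\{i\})=3$ and
\[
\kappa(2,\{i\})=(i+2,2^4,1^{i-6})=(i-2,1^{i-2})+(4,1^4).
\]
Both summands occur in $\Lambda(\Lambda^2F)$. So $L(4)$ has infinite multiplicity in $H_3(\g(U))$ for $\dim U=2$, and by retraction for $\dim U\ge2$. By the Hochschild--Serre spectral sequence, $H_3(\sll\ltimes\g(U),L(4))$ is infinite-dimensional. This is impossible for a Lie algebra of type $FP_3$.
\end{proof}

\subsection{Signs of the predicted dimensions}

Theorem~\ref{th:main} does not by itself refute Conjecture~\ref{conj:char}, since classes could cancel in the Euler characteristic. The following argument is independent of the preceding ones, and uses nothing about Jordan algebras. Let $a_0(z)$ and $a_1(z)$ be the generating series of the even and the odd dimensions of the components of $a(V)$.

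\begin{theorem}\label{th:negative}
If $D=m+n\ge2$, then at least one of $a_0(z)$, $a_1(z)$ has infinitely many negative coefficients. In particular, Conjecture~\ref{conj:char} fails for $V$ in infinitely many degrees, even at the level of dimensions.
\end{theorem}

\begin{proof}
Write the character of $L(2)$ as $t+1+t^{-1}=x-1$. Each $t^i+t^{-i}$ is a polynomial in $x$. By the Weyl integration formula, the multiplicity of $L(0)$ in a character is its integral over $[0,4]$ against $d\mu=\frac1{2\pi}\sqrt{(4-x)/x}\,dx$. Apply the dimension (upper sign) or the superdimension (lower sign) to the two conditions defining $a(V)$. Combining them and cancelling the factors independent of $t$, we get
\begin{equation}\label{eq:int}
\int_0^4\bigl(x-1+(m\pm n)z\bigr)\exp\Bigl(-\sum_{i\ge1}\frac{t^i+t^{-i}}i\bigl(a_0(z^i)-(\mp1)^ia_1(z^i)\bigr)\Bigr)d\mu=0.
\end{equation}
These two equations determine $a_0\pm a_1$ recursively.

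\emph{Step 1: the series converge near $0$.} Consider the Banach space of series without constant term with the norm $\|f\|=\sum|f_d|2^{-d}$. In it, $\|f(z^i)\|\le2^{1-i}\|f\|$. Replacing $z$ by $\varepsilon z$ turns \eqref{eq:int} into an analytic system of equations in $\varepsilon$ and $f_\pm(z)=(a_0\pm a_1)(\varepsilon z)$. It is satisfied at $\varepsilon=0$, $f_\pm=0$. Its derivative there with respect to $(f_+,f_-)$ has components $-f_\pm(z)+\frac12f_-(z^2)$, and is invertible. The implicit function theorem and the uniqueness of the formal solution give convergence.

Suppose from now on that $a_0$ and $a_1$ have only finitely many negative coefficients. Let $\varrho>0$ be the radius of convergence of $a=a_0+a_1$; then $a_0$ and $a_1$ converge for $|z|<\varrho$. Take the upper sign in \eqref{eq:int}, and let $G(z,x)$ be the exponential of the terms with $i\ge2$. It is holomorphic and nowhere zero near $\{|z|<\min(1,\sqrt\varrho)\}\times[0,4]$, and positive at real points. Put
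\[
\mathcal{I}_p(w,z)=\int_0^4x^pe^{-wx}G(z,x)\sqrt{\frac{4-x}x}\,dx,\qquad\Phi=\mathcal{I}_1/\mathcal{I}_0.
\]
Equation \eqref{eq:int} says that $w=a(z)$ solves
\begin{equation}\label{eq:Phi}
\Phi(w,z)=1-Dz
\end{equation}
for $0\le z<\min(1,\varrho)$.

\emph{Step 2: $\varrho\ge1/D$.} For real $w$ and $z$, the number $\Phi$ is the mean of $x$ for a positive measure with support $[0,4]$, and $-\partial\Phi/\partial w$ is its variance. Hence $\Phi(\cdot,z)$ is a bijection $\mathbb{R}\to(0,4)$ with negative derivative. If $\varrho<1/D$, the unique real solution of \eqref{eq:Phi} is real analytic in $z$ near $[0,\varrho]$. It continues $a$ past $z=\varrho$, contradicting Pringsheim's theorem.

As $D\ge2$, it follows that $z_0=1/D<\min(1,\sqrt\varrho)$. Fix a small closed disc $K$ centred at $z_0$ and a small $\delta>0$, so that $G$ is holomorphic near all $(z,x)$ with $z\in K$ and $\mathrm{dist}(x,[0,4])\le\delta$.

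\emph{Step 3: asymptotics.} For $w$ in the closed first quadrant, replace $[0,4]$ by the polygonal path through $0$, $\delta\bar w/|w|$, $4+\delta\bar w/|w|$, $4$, continuing the integrand through the lower half-plane. The middle segment contributes $O(e^{-\delta|w|})$. Watson's lemma on the two other segments gives, uniformly in $\arg w$ and $z\in K$,
\begin{align*}
\mathcal{I}_0&=2\sqrt\pi\,G(z,0)\,w^{-1/2}\Bigl(1+\frac{c_0(z)}w+O\bigl(|w|^{-2}+|e^{-4w}/w|\bigr)\Bigr),\\
\mathcal{I}_1&=\sqrt\pi\,G(z,0)\,w^{-3/2}\Bigl(1+\frac{c_1(z)}w+\beta(z)e^{-4w}+O\bigl(|w|^{-2}+|e^{-4w}/w|\bigr)\Bigr).
\end{align*}
Here $c_0$ and $c_1$ are holomorphic, and $\beta(z)=-\sqrt{-1}\,G(z,4)/G(z,0)\ne0$. Put $c=c_1-c_0$ and $\beta_0=\beta(z_0)$. For large $L$, let
\[
\Omega=\{w\colon|w|>L,\ |\beta_0we^{-4w}|<e^4\}.
\]
This open set is connected, since it meets each circle of radius greater than $L$ in an arc around the positive real axis. On it, $\operatorname{Re}w\to+\infty$ as $|w|\to\infty$. For $w\in\Omega$ with $\operatorname{Im}w\ge0$, we get
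\[
\Phi(w,z)=\frac1{2w}\Bigl(1+\frac{c(z)}w+\beta(z)e^{-4w}+O(|w|^{-2})\Bigr).
\]
The other half of $\Omega$ is covered by the symmetry $\Phi(\bar w,\bar z)=\overline{\Phi(w,z)}$.

\emph{Step 4: the contradiction.} For $L$ large and $w\in\Omega$, Rouch\'e's theorem shows that \eqref{eq:Phi} has a unique solution $z=\zeta(w)$ in $K$. It is holomorphic in $w$, real for real $w$, and equal to $z_0+O(1/|w|)$. For $\operatorname{Im}w\ge0$ we then have
\begin{equation}\label{eq:v}
v(w):=\frac1{2(1-D\zeta(w))}=w-c(z_0)-\beta_0we^{-4w}+O(1/|w|).
\end{equation}
In particular, $v(w)-w$ is bounded on $\Omega$. Increasing $L$, we get $\operatorname{Re}v>1/4$ on $\Omega$, which means $|\zeta(w)|<1/D$. By Step 2, the function $a(\zeta(w))$ is holomorphic on $\Omega$. It equals $w$ for real $w$, by the uniqueness of real solutions of \eqref{eq:Phi}, and so it equals $w$ on all of $\Omega$. Hence $\zeta'$, and with it $v'$, has no zeros in $\Omega$.

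On the other hand, take $y_\nu\to+\infty$ such that $\sqrt{-1}\,\beta_0e^{-4\sqrt{-1}\,y_\nu}$ is real and negative, and put
\[
w_\nu=\tfrac14\log(4|\beta_0|y_\nu)+\sqrt{-1}\,y_\nu.
\]
Then $4\beta_0w_\nu e^{-4w_\nu}\to-1$, and the unit discs centred at the $w_\nu$ eventually lie in $\Omega$. By \eqref{eq:v},
\[
v(w_\nu+s)-w_\nu+c(z_0)\longrightarrow s+\tfrac14e^{-4s}
\]
uniformly for $|s|\le1$. The derivative of the limit has an isolated zero at $s=0$. By Hurwitz's theorem, $v'$ has zeros in $\Omega$, a contradiction.
\end{proof}

\begin{corollary}
Each of Conjectures~\ref{conj:hom} and~\ref{conj:char} holds for the free Jordan superalgebra $\Jord(x_1,\ldots,x_m\mid y_1,\ldots,y_n)$ if and only if $m+n\le1$.
\end{corollary}

\begin{proof}
For $m+n\ge2$, use Theorems~\ref{th:main} and~\ref{th:negative}. For a single generator we have $H_k\cong L(2k)$, by \cite{GL} if it is even and by \cite[Prop.~4.1]{DH} if it is odd.
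\end{proof}

\subsection{The lowest degree of a counterexample}

We end with a question that our results narrow down but do not answer. Conjecture~\ref{conj:char} holds for all $V$ in degrees up to $10$, and for three even generators in degrees up to $12$ \cite{DH}. By Proposition~\ref{prop:13}, its first failure for three even generators is therefore in degree $13$, and its first failure over all $V$ is in degree $11$, $12$ or $13$. Does it hold for all $V$ in degrees $11$ and $12$?

\begin{thebibliography}{99}

\bibitem{AG} B.~N. Allison and Y.~Gao, \emph{Central quotients and coverings of Steinberg unitary Lie algebras}, Canad. J. Math. 48 (1996).

\bibitem{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).

\bibitem{CK} S.-J. Cheng and J.-H. Kwon, \emph{Howe duality and Kostant homology formula for infinite-dimensional Lie superalgebras}, arXiv:0806.2480.

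\bibitem{DM} P.~Deligne and J.~W. Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in: Quantum fields and strings: a course for mathematicians, Vol.~1, Amer. Math. Soc., 1999.

\bibitem{DH} V.~Dotsenko and I.~R. Hentzel, \emph{On the conjecture of Kashuba and Mathieu about free Jordan algebras}, arXiv:2507.00437.

\bibitem{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. 34 (1976).

\bibitem{Gle} C.~M. Glennie, \emph{Some identities valid in special Jordan algebras but not valid in all Jordan algebras}, Pacific J. Math. 16 (1966).

\bibitem{Howe} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, in: The Schur lectures (1992), Israel Math. Conf. Proc. 8, 1995.

\bibitem{Jac} N.~Jacobson, \emph{Structure and representations of Jordan algebras}, Amer. Math. Soc., 1968.

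\bibitem{JPW} T.~J\'ozefiak, P.~Pragacz and J.~Weyman, \emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices}, Ast\'erisque 87--88 (1981).

\bibitem{KM} I.~Kashuba and O.~Mathieu, \emph{On the free Jordan algebras}, Adv. Math. 383 (2021); arXiv:1910.06841.

\bibitem{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).

\bibitem{LM} M.~Lau and O.~Mathieu, \emph{Free Jordan algebras and representations of $\widehat{\mathfrak{sl}}_2(J)$}, arXiv:2502.07348.

\bibitem{LP} J.-L. Loday and C.~Procesi, \emph{Homology of symplectic and orthogonal algebras}, Adv. Math. 69 (1988).

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{SSW} S.~V Sam, A.~Snowden and J.~Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. (N.S.) 19 (2013).

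\bibitem{Sha} S.~Shang, \emph{The $\mathbb{Z}_2$-graded dimensions of the free Jordan superalgebra $J(D_1|D_2)$}, arXiv:2211.09393.

\bibitem{Tits} J.~Tits, \emph{Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan}, Indag. Math. 24 (1962).

\end{thebibliography}

\end{document}
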